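\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\A}{\mathfrak{A}}

\begin{document}

\title{Finsler symmetric cones and forests of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the linearly homogeneous Finsler symmetric cones of finite dimension. They correspond bijectively to bipartite forests whose edges carry simple Euclidean Jordan algebras, and the tube domain over such a cone is symmetric exactly when no two edges meet. Chu's characterisation of symmetric tube domains is therefore false, already in dimension five. We prove that it becomes true, in every Banach space, once a symmetry is required to normalise the linear automorphism group. We also construct a flat homogeneous Finsler symmetric cone which does not come from a JB-algebra.
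\end{abstract}

\section{Introduction}

Let $\Omega$ be a proper open cone in a real Banach space $V$. Which geometric property of $\Omega$ makes the tube domain $V\oplus i\Omega$ biholomorphic to a bounded symmetric domain? In finite dimensions the answer of Koecher \cite{ko} and Vinberg \cite{v60} is that $\Omega$ should be self-dual and {\it linearly homogeneous}. The latter means that
$$G(\Omega)=\{g\in GL(V): g(\Omega)=\Omega\}$$
acts transitively on $\Omega$. In Banach spaces there is an algebraic answer, due to Braun, Kaup and Upmeier \cite{bku,ku}: $\Omega$ should be the interior of the cone of squares of a unital JB-algebra. We call such a cone a {\it JB-cone}.

Chu \cite{chu} proposed to replace self-duality, which has no meaning in a general Banach space, by the following condition.

\begin{defin}
A cone $\Omega$ is {\it Finsler symmetric} if it is a symmetric Banach manifold for some compatible $G(\Omega)$-invariant tangent norm (see Section \ref{man}).
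\end{defin}

The main theorem of \cite{chu} asserts that the JB-cones are precisely the normal linearly homogeneous Finsler symmetric cones. Statements of this kind are known to hold for two particular metrics. Shima \cite{shima} and Tsuji \cite{tsuji} treated the canonical Riemannian metric of a finite dimensional homogeneous cone. Roelands and Tiersma \cite{rt} treated Thompson's metric in all dimensions, following Walsh \cite{walsh} and Lemmens, Roelands and Wortel \cite{lrw}.

For an arbitrary invariant metric the assertion is false. Consider Vinberg's cone
\begin{equation}\label{five}
\Omega_5=\{(a,b,c,x,y)\in\R^5:\ b>0,\ c>0,\ \eta:=a-x^2/b-y^2/c>0\},
\end{equation}
which is homogeneous and not self-dual. With $\mathbb H$ denoting the hyperbolic upper half-plane, the map
\begin{equation}\label{fivemap}
(a,b,c,x,y)\longmapsto\Bigl(\frac xb+i\sqrt{\frac\eta b},\ \ \frac yc+i\sqrt{\frac\eta c},\ \ \log(\eta bc)\Bigr)
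\end{equation}
identifies $\Omega_5$ with the symmetric space $\mathbb H\times\mathbb H\times\R$, and we shall see that all of $G(\Omega_5)$ acts by isometries.

This reopens two questions: what are the homogeneous Finsler symmetric cones, and what distinguishes those with a symmetric tube domain? We answer the first completely in finite dimensions, and the second in all Banach spaces.

The cone $\Omega_5$ is the sum of two Lorentz cones sharing an extreme ray. Dually, one can glue two cones along an extreme functional. Both operations can be repeated along a bipartite forest $T$ whose edges carry simple Euclidean Jordan algebras. We call $T$ a {\it Jordan forest} and write $\Omega(T)$ for the resulting cone (Definition \ref{forest}). Gluing constructions for homogeneous cones have been used before, for instance by Yamasaki and Nomura \cite{yn}.

\medskip
\noindent{\bf Main Theorem.} {\it For a proper open cone $\Omega$ in a finite dimensional space $V$, the following conditions are equivalent.
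\begin{enumerate}[\upshape (i)]
\item $\Omega$ is linearly homogeneous and Finsler symmetric.
\item $\Omega$ is linearly homogeneous, and is a Riemannian symmetric space for some $G(\Omega)$-invariant metric.
\item $\Omega$ is linearly isomorphic to $\Omega(T)$ for a Jordan forest $T$.
\end{enumerate}
The forest $T$ is unique up to isomorphism. The domain $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain if and only if no two edges of $T$ meet.}
\medskip

Thus the self-dual cones are only the most degenerate members of this class. The missing hypothesis is identified in Theorem \ref{correct}: {\it a normal cone in a Banach space is a JB-cone if and only if it is linearly homogeneous and Finsler symmetric, with a symmetry which normalises $G(\Omega)$}. We deduce this from the order-theoretic theorem of \cite{rt}, and the deduction needs neither the tangent norm nor analyticity.

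In infinite dimensions there is a second, unrelated source of counterexamples. Theorem \ref{flat} gives a homogeneous Finsler symmetric cone which is isometric to a Banach space, and on which the Lie algebra of $G(\Omega)$ is not transitive. The same method produces a homogeneous bounded domain which is not simply connected. These two examples are non-separable, and we do not claim a classification in infinite dimensions.

Sections \ref{man} and \ref{jor} contain the preliminaries and the construction of $\Omega(T)$. The Main Theorem is proved in Section \ref{class}, and Banach spaces are treated in Section \ref{ban}.

\section{Symmetric manifolds and homogeneous cones}\label{man}

We use the terminology of \cite{chu}. Cones are convex. An open cone $\Omega$ is {\it proper} if $\overline\Omega\cap-\overline\Omega=\{0\}$, and we write $x\le y$ for $y-x\in\overline\Omega$. It is {\it normal} if the order-unit norm defined by one of its points is equivalent to the norm of $V$. This is automatic for proper cones in finite dimensions.

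A {\it compatible tangent norm} $\nu$ is a continuous family of norms on the tangent spaces which is locally uniformly equivalent to the norm of $V$. A {\it $\nu$-isometry} is a bianalytic map whose differential preserves $\nu$. A {\it symmetry} at $p$ is an involutive $\nu$-isometry having $p$ as an isolated fixed point. The manifold is {\it symmetric} if it has exactly one symmetry at every point. An analytic involution is linear in a suitable chart at a fixed point, so a symmetry at $p$ has derivative $-I$ at $p$. In particular, Riemannian symmetric spaces are symmetric in this sense.

We shall need the following theorem of Alekseevskii \cite{al} (see also \cite{gw}). A Lie group is {\it completely solvable} if its adjoint representation can be put in triangular form over $\R$.

\begin{theorem}\label{alek}
Two simply connected completely solvable Lie groups which are isometric for some left invariant Riemannian metrics are isomorphic.
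\end{theorem}

We also recall Vinberg's description \cite[Chapter III]{v63} of a finite dimensional proper homogeneous cone $\Omega$ by a {\it $T$-algebra}. This is a matrix algebra $\A=\bigoplus_{i,j=1}^n\A_{ij}$ with an involution, in which $\A_{ii}=\R e_i$ and $\A_{ij}^*=\A_{ji}$. It has the following properties.
\begin{enumerate}[(V1)]
\item The upper triangular elements form an associative algebra. Those with positive diagonal form a completely solvable group $\mathcal T$, which acts linearly and simply transitively on
$$\Omega=\{tt^*:t\in\mathcal T\}\subset V=\{x\in\A:x^*=x\}.$$
\item If $i<j<k$, the product of non-zero elements of $\A_{ij}$ and $\A_{jk}$ is a non-zero element of $\A_{ik}$.
\item For each set $I$ of indices, $\bigoplus_{i,j\in I}\A_{ij}$ is again a $T$-algebra.
\item If $n\geq2$ and the spaces $\A_{ij}$ $(i<j)$ all have the same positive dimension, then $\Omega$ is the open cone of a simple Euclidean Jordan algebra of rank $n$ \cite{v65}.
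\end{enumerate}
The ray $\R_+e_1$ is extreme in $\overline\Omega$, and the functional $x\mapsto x_{nn}$ is extreme in the dual cone.

Finally, the {\it characteristic function} $\varphi(x)=\int_{\Omega^*}\exp(-\xi(x))\,d\xi$ of a finite dimensional proper cone satisfies $\varphi(gx)=|{\rm Det}\,g|^{-1}\varphi(x)$ for $g\in G(\Omega)$. Up to a constant factor, it is preserved by linear isomorphisms between cones.

\section{Jordan algebras and forests}\label{jor}

Our reference for Euclidean Jordan algebras is \cite{fk}, especially Chapters III, IV and VI. Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$, with identity $e$, trace form $\langle\cdot,\cdot\rangle$, determinant $\det$ and open cone $\Lambda$. Fix orthogonal primitive idempotents $c,c'$. Any two such pairs are conjugate under an automorphism.

Write the Peirce decomposition with respect to $c$ as $x=\alpha c+m+y$. The component $y$ ranges over a simple subalgebra $J'$ of rank $r-1$, which contains $c'$. Let $\Lambda'$ and $D$ be the open cone and the determinant of $J'$. For $y\in\Lambda'$ put
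$$f(x)=\langle y,c'\rangle,\qquad q(m,y)=\langle y^{-1},m^2\rangle,\qquad \eta(x)=\alpha-q(m,y),$$
the inverse being taken in $J'$. Thus $\eta$ is a Schur complement, and $D=f$ when $r=2$. The following facts are standard.
\begin{enumerate}[(J1)]
\item We have $x\in\Lambda$ if and only if $y\in\Lambda'$ and $\eta(x)>0$. Moreover $\det=\eta D$, and the polynomials $\det$ and $D$ are irreducible.
\item There is a triangular group $S\subset G(\Lambda)$, simply transitive on $\Lambda$, whose elements satisfy
$$sc=\eta(se)c,\quad \eta\circ s=\eta(se)\eta,\quad f\circ s=f(se)f,\quad {\rm Det}\,s=\det(se)^a.$$
Here $a=\dim J/r>1$, and $2a$ is an integer.
\item The Riemannian metric $g=\Hess(-\log\det)$ on $\Lambda$ equals $\bar g+r^{-1}(d\log\det)^2$, where $\bar g$ is the pull-back of a Riemannian symmetric metric on $\Lambda/\R_+$.
\end{enumerate}
By (J1), the metric $g$ is given in the coordinates $(\eta,m,y)$ by
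\begin{equation}\label{g}
g=(d\log\eta)^2+\eta^{-1}\Hess q+\Hess(-\log D).
\end{equation}

\begin{defin}\label{forest}
A {\it Jordan forest} $T$ is a finite graph without cycles, loops or multiple edges, with the following data. The vertices are divided into {\it sources} and {\it sinks}, isolated vertices being sources. Each edge $b$ joins a source $v(b)$ to a sink $w(b)$, and carries a simple Euclidean Jordan algebra $J_b$ of rank $r_b\ge2$.

Attach the index $b$ to all the objects introduced above. Call a family $(x_b)\in\bigoplus_bJ_b$ {\it matching} if $f_b(x_b)=f_{b'}(x_{b'})$ whenever $w(b)=w(b')$. Let $V(T)$ be the space of matching families modulo the span of the vectors $c_b-c_{b'}$ with $v(b)=v(b')$. Let $\Omega(T)$ be the image in $V(T)$ of the matching families with all $x_b\in\Lambda_b$. For each isolated vertex we add a factor $\R$ to $V(T)$ and a factor $(0,\infty)$ to $\Omega(T)$.
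\end{defin}

The definition makes sense because $f_b(c_b)=0$. We write $k_u$ for the degree of a vertex $u$, and $b\ni u$ if the edge $b$ contains $u$.

A point of $V(T)$ is described by the components $m_b$ and $y_b$, and by one number $\alpha_v$ for each source $v$. Here $\alpha_v=\sum_{b\ni v}\alpha_b$ if $v$ is not isolated. The only constraint is that, for each sink $w$, the numbers $f_b(y_b)$ with $b\ni w$ have a common value $f_w$. Put
$$\eta_v=\alpha_v-\sum_{b\ni v}q_b(m_b,y_b),\qquad \Delta_v=\eta_v\prod_{b\ni v}D_b,$$
where $D_b$ stands for $D_b(y_b)$. It follows from (J1) that
\begin{equation}\label{ineq}
\Omega(T)=\{y_b\in\Lambda_b'\ \text{ for all edges } b,\quad \eta_v>0\ \text{ for all sources } v\}.
\end{equation}
So $\Omega(T)$ is an open cone. It is proper, because the linear maps $x\mapsto\alpha_{v(b)}c_b+m_b+y_b$ send it into the cones $\Lambda_b$ and, together with the coordinates of the isolated vertices, separate points.

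For $x\in\Omega(T)$ we define the {\it lifts}
$$x^b=\bigl(\eta_{v(b)}+q_b(m_b,y_b)\bigr)c_b+m_b+y_b\in\Lambda_b .$$
These depend non-linearly on $x$. Apart from the half-lines of the isolated vertices, they identify $\Omega(T)$ bianalytically with the manifold $N$ of all $(x^b)\in\prod_b\Lambda_b$ such that the values $\eta_b(x^b)$ agree at each source and the values $f_b(x^b)$ agree at each sink.

\begin{lemma}\label{char}
The cone $\Omega(T)$ is linearly homogeneous. Up to a constant factor, its characteristic function is
\begin{equation}\label{phi}
\varphi=\prod_v\Delta_v^{-a_v}\ \prod_bD_b^{\,a_{v(b)}-a_b}\ \prod_wf_w^{\,k_w-1},
\qquad a_v=1+\sum_{b\ni v}(a_b-1).
\end{equation}
\end{lemma}

\begin{proof}
An isolated vertex contributes a factor $\alpha_v^{-1}$, so we may assume that there is none. By (J2), the families $s=(s_b)\in\prod_b S_b$ with $(s_be_b)\in N$ form a group. This group preserves the space of matching families and the span of the vectors $c_b-c_{b'}$, so it acts linearly on $V(T)$ and preserves $\Omega(T)$.

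If $(x_b)\in\prod_b\Lambda_b$ represents $x$, then
$$\eta_v=\sum_{b\ni v}\eta_b(x_b),\qquad x^b=x_b+\bigl(\eta_{v(b)}-\eta_b(x_b)\bigr)c_b.$$
Hence $(sx)^b=s_bx^b$, and the action is transitive.

Let $x$ be the image under $s$ of the point with lifts $(e_b)$. In passing from $\bigoplus J_b$ to $V(T)$, the operator $s$ loses the eigenvalue $f_w(x)$ exactly $k_w-1$ times for each sink $w$. It loses the eigenvalue $\eta_v(x)$ exactly $k_v-1$ times for each source $v$. Therefore
$${\rm Det}\,s=\prod_b(\eta_{v(b)}D_b)^{a_b}\prod_v\eta_v^{1-k_v}\prod_wf_w^{1-k_w},$$
evaluated at $x$. Taking reciprocals and substituting $\eta_v=\Delta_v/\prod_{b\ni v}D_b$ gives (\ref{phi}).
\end{proof}

The next lemma recovers the pieces of the construction from the cone. It will allow us to control $G(\Omega(T))$ without computing it.

\begin{lemma}\label{intr}
A linear isomorphism of $\Omega(T)$ onto $\Omega(T')$ induces a bijection between the sources. This bijection preserves degrees and the partition into connected components. Up to constant factors, the isomorphism matches the polynomials $\Delta_v$ and, for $k_v\ge2$, the sets $\{D_b:b\ni v\}$. Moreover, $T$ and $T'$ are isomorphic Jordan forests.
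\end{lemma}

\begin{proof}
We have
$$\Delta_v=\alpha_v\prod_{b\ni v}D_b-\sum_{b\ni v}(q_bD_b)\prod_{b'\ni v,\ b'\ne b}D_{b'}.$$
Here $q_bD_b$ is a polynomial. It is not divisible by $D_b$, since $\det_b=\alpha_bD_b-q_bD_b$ is irreducible. The edges at $v$ end at different sinks, so their polynomials $D_b$ are distinct irreducibles. Being of degree one in $\alpha_v$ with coprime coefficients, $\Delta_v$ is irreducible.

Now $\varphi^2$ is a rational function. In (\ref{phi}), the exponent $a_{v(b)}-a_b$ is positive if $k_{v(b)}\ge2$ and zero otherwise. By unique factorisation, the cone determines up to constants the irreducible factors with negative exponent, which are the $\Delta_v$. It also determines the set of those with positive exponent, namely
$$\mathcal Q=\{D_b:k_{v(b)}\ge2\}\cup\{f_w:k_w\ge2\}.$$

For a polynomial $P$, let $W(P)$ be the smallest space of linear forms in terms of which $P$ can be written. Since $\Hess(-\log D_b)$ is positive definite on $J'_b$, the space $W(D_b)$ is spanned by the coordinates of $y_b$. Next,
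\begin{equation}\label{hess}
\Hess(-\log\Delta_v)=(d\log\eta_v)^2+\sum_{b\ni v}\bigl(\eta_v^{-1}\Hess q_b+\Hess(-\log D_b)\bigr).
\end{equation}
By (\ref{g}), this form is positive definite in the variables $\alpha_v,m_b,y_b$ $(b\ni v)$. These variables therefore span $W(\Delta_v)$.

It follows that two distinct sources have a common neighbour exactly when their spaces $W(\Delta_v)$ intersect non-trivially. This determines the components.

The members $Q\in\mathcal Q$ with $W(Q)\subset W(\Delta_v)$ are among the $D_b$ and $f_{w(b)}$ with $b\ni v$, and $f_{w(b)}\in W(D_b)$. If $k_v\le1$, there is at most one such member. If $k_v\geq2$, those for which $W(Q)$ is maximal are precisely the $k_v$ polynomials $D_b$. Finally, $k_v=0$ if and only if $\Delta_v$ is linear. This proves all assertions except the last.

We have now recovered the edges at every source. Put $W_b=W(D_b)$ if $k_{v(b)}\ge2$, and $W_b=W(\Delta_{v(b)})$ otherwise. Two distinct edges have the same sink if and only if $W_b\cap W_{b'}\ne0$, so the graph is determined.

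It remains to recover $J_b$, which is determined by its rank and dimension. If $k_{v(b)}=1$, these are $\deg\Delta_{v(b)}$ and $\dim W_b$. Otherwise $r_b=\deg D_b+1$. If $r_b\ge3$, then $\dim J_b'=\dim W_b$ gives the Peirce constant, and hence $\dim J_b$. If $r_b=2$, the restriction of $D_b\eta_{v(b)}$ to $\{D_b=0\}$ is a quadratic form of rank $\dim J_b-2$.
\end{proof}

\section{The classification}\label{class}

We now prove the Main Theorem. The implication (ii) $\Rightarrow$ (i) was noted in Section \ref{man}, and the uniqueness of $T$ is part of Lemma \ref{intr}.

\begin{proof}[Proof of {\rm(iii)} $\Rightarrow$ {\rm(ii)}]
Let $\Omega=\Omega(T)$, which is homogeneous by Lemma \ref{char}. For each connected component $C$ of $T$, let $\Psi_C$ be the product of the $\Delta_v$ over the sources in $C$. Consider the map
$$\Pi:\Omega\longrightarrow\prod_b(\Lambda_b/\R_+)\times\prod_C\R,\qquad
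\Pi(x)=\bigl((\R_+x^b)_b,\ (\log\Psi_C(x))_C\bigr).$$
Suppose that a ray is given in each $\Lambda_b$. Since $T$ has no cycles, we can choose points on these rays, one edge after another, so as to obtain an element of $N$. The choice is unique up to one positive factor for each component. The function $\Psi_C$ is homogeneous of positive degree in that factor. Hence $\Pi$ is bianalytic, and the pull-back
$$\gamma=\sum_b\bar g_b+\sum_C(d\log\Psi_C)^2$$
of the product metric makes $\Omega$ a Riemannian symmetric space.

We must show that $\gamma$ is invariant under the whole of $G(\Omega)$. The lift $x\mapsto x^b$ leaves $m_b$ and $y_b$ unchanged and has Schur complement $\eta_{v(b)}$. Comparing (\ref{g}) with (\ref{hess}), and using (J3), we obtain
\begin{equation}\label{metric}
\sum_{b\ni v}\bar g_b=\Hess(-\log\Delta_v)+(k_v-1)(d\log\eta_v)^2-\sum_{b\ni v}\frac{\bigl(d\log(\eta_vD_b)\bigr)^2}{r_b}.
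\end{equation}
If $k_v=1$, the right side equals
$$\Hess(-\log\Delta_v)-(\deg\Delta_v)^{-1}(d\log\Delta_v)^2.$$
If $k_v\ge2$, it is determined by $\Delta_v$ and the set $\{D_b:b\ni v\}$, because $\eta_v=\Delta_v/\prod D_b$ and $r_b=\deg D_b+1$. Multiplying these polynomials by constants does not change it.

By Lemma \ref{intr}, every element of $G(\Omega)$ permutes the forms (\ref{metric}), and also the forms $(d\log\Psi_C)^2$. It therefore preserves $\gamma$.
\end{proof}

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(iii)}]
Let $\nu$ be an invariant tangent norm in which $\Omega$ is symmetric. Realise $\Omega$ in a $T$-algebra $\A$.

\smallskip
{\it Step 1: the roots.} The John ellipsoids of the unit balls of $\nu$ define a Riemannian metric which is preserved by all $\nu$-isometries. It is invariant under the transitive group $\mathcal T$, hence analytic. The symmetries of $\nu$ turn it into a Riemannian symmetric metric.

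Since $\Omega$ is contractible, it is the product of a Euclidean space $\R^k$ and a symmetric space of non-compact type. So it is isometric to a left invariant metric on $\R^k\times AN_0$, where $AN_0$ is an Iwasawa group \cite{hel}. By Theorem \ref{alek}, $\mathcal T$ is isomorphic to $\R^k\times AN_0$.

The non-zero weights of the adjoint representation, with their multiplicities, are invariants of a completely solvable Lie algebra. For $\R^k\times AN_0$ they are the positive restricted roots. For $\mathcal T$ they form the set
$$\Phi=\{\varepsilon_i-\varepsilon_j:\ i<j,\ \A_{ij}\ne0\},$$
where $\varepsilon_i$ is the $i$-th diagonal entry, and the multiplicities are $\dim\A_{ij}$. Thus $\Phi$ is a positive system of a root system, with multiplicities invariant under the Weyl group. Let $\Phi_b$ denote its irreducible components.

\smallskip
{\it Step 2: the blocks.} Regard $\varepsilon_i-\varepsilon_j$ as an arrow from $i$ to $j$. The simple roots of $\Phi_b$ are linearly independent, so their arrows contain no undirected cycle. If $\varepsilon_i-\varepsilon_j$ lies in their span, it is therefore the signed sum of the arrows along the unique path from $i$ to $j$.

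The highest root of $\Phi_b$ contains every simple root with a positive coefficient. So the simple roots form a single directed path $i_1<\dots<i_{r_b}$. Let $I_b$ be the set of these indices.

By (V2), all $\varepsilon_i-\varepsilon_j$ with $i<j$ in $I_b$ belong to $\Phi$, and hence to $\Phi_b$. Thus $\Phi_b$ is of type $A_{r_b-1}$, and all its roots have the same multiplicity. By (V3) and (V4), the subalgebra with index set $I_b$ defines the open cone $\Lambda_b$ of a simple Euclidean Jordan algebra $J_b$ of rank $r_b$.

The element $e_{i_1}$ spans an extreme ray of $\overline{\Lambda_b}$, and the last diagonal entry is an extreme functional vanishing on it. They are therefore given by positive multiples of two orthogonal primitive idempotents. After applying an element of $G(\Lambda_b)$, we may take them to be $c_b$ and $f_b$.

\smallskip
{\it Step 3: the forest.} Suppose that an index $j$ lies in two different sets $I_b$ and $I_{b'}$. We cannot have $i<j<k$ with $i\in I_b$ and $k\in I_{b'}$. Indeed, by (V2), $\varepsilon_i-\varepsilon_k$ would be a root which is the sum of roots from different components. The same holds with $b$ and $b'$ interchanged. Since each $I_b$ has at least two elements, $j$ is either the first index of every $I_b$ containing it, or the last index of every $I_b$ containing it.

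Define $T$ as follows. The sources are the first indices of the sets $I_b$, together with the indices lying in no $I_b$. The sinks are the last indices. The edge $b$ joins the two ends of $I_b$ and carries $J_b$. The simple roots of the whole of $\Phi$ are linearly independent, so $T$ has no cycles or multiple edges. Hence it is a Jordan forest.

\smallskip
{\it Step 4: the cone.} An index lying in no $I_b$ splits off a half-line, so we discard such indices. Every non-zero $\A_{ij}$ with $i<j$ belongs to exactly one block. Hence $V$ is identified with $V(T)$: a matching family is sent to the element of $V$ with the same entries, the diagonal entries at each source being added.

Let $t\in\mathcal T$, and let $t_b$ be its restriction to $I_b$. For $i\le j$ we have
$$(tt^*)_{ij}=\sum_{k\ge j}t_{ik}t_{jk}^*.$$
If $i<j$ lie in $I_b$, then by Step 3 only indices $k\in I_b$ contribute. The same is true if $i=j\in I_b$ is not a source. So these entries of $tt^*$ and $t_bt_b^*$ coincide, and at a sink $w$ they equal $t_{ww}^2$. At a source $v$,
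$$(tt^*)_{vv}=t_{vv}^2+\sum_{b\ni v}\ \sum_{k\in I_b,\,k>v}t_{vk}t_{vk}^*,$$
and $t_{vv}$ occurs in no other entry.

Replace the entry $t_{vv}$ of each $t_b$ by $t_{vv}/\sqrt{k_v}$. The elements $t_bt_b^*\in\Lambda_b$ then form a matching family which represents $tt^*$.

Conversely, let $(t_bt_b^*)$ be a matching family. The diagonal entries of the $t_b$ agree at the sinks. So the $t_b$ can be assembled into an element $t\in\mathcal T$ with $t_{vv}^2=\sum_{b\ni v}(t_b)_{vv}^2$, and the family represents $tt^*$. This proves $\Omega=\Omega(T)$.
\end{proof}

\begin{proof}[Proof of the last assertion]
The tube domain is symmetric if and only if $\Omega$ is the open cone of a Euclidean Jordan algebra \cite{bku,fk}. If no two edges meet, $\Omega(T)$ is a product of cones $\Lambda_b$ and half-lines, so it has this form.

Conversely, the characteristic function of the cone of a Euclidean Jordan algebra is a product of negative powers of the determinants of the simple ideals. Then the set $\mathcal Q$ in the proof of Lemma \ref{intr} is empty, which means that every vertex has degree at most one.
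\end{proof}

\begin{exa}
Let $T$ consist of two edges with a common source, each carrying the real symmetric $2\times2$ matrices. Then (\ref{ineq}) becomes (\ref{five}), and $\Pi$ is the map (\ref{fivemap}). A common sink gives a second example of dimension five. No smaller counterexample to the theorem of \cite{chu} exists, since two edges which meet contribute at least $3+3-1$ dimensions. Adding isolated vertices gives counterexamples in every finite dimension above five.

There are also counterexamples in every infinite dimensional Hilbert space. Let $\Lambda$ be the open cone of an infinite dimensional spin factor, with its invariant Riemannian symmetric metric \cite[Theorem 2.3.19]{book}. The extreme rays of $\overline\Lambda$ form the only connected family of extreme rays of $\overline{\Omega_5}\times\overline\Lambda$ which is maximal and has infinite dimensional span. Hence $G(\Omega_5\times\Lambda)=G(\Omega_5)\times G(\Lambda)$, and the product metric is invariant and symmetric.

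The product is not a JB-cone. In a JB-algebra one has $x^2\le\|x\|x$ for $x\geq0$, so a finite dimensional face spans a Jordan subalgebra. This fails for the face $\overline{\Omega_5}$.
\end{exa}

\begin{xrem}
Section 2 of the arXiv version of \cite{chu} claims that an analytic vector field on $\Omega$ which commutes with the Euler field is linear. The proof of the main theorem there uses this claim to show that infinitesimal transvections are linear. But such a field need only be homogeneous of degree one, as $\sqrt{x_1x_2}\,\partial/\partial x_1$ on the quadrant shows. This is where the argument breaks down for $\Omega_5$. There is no conflict with \cite{shima,tsuji}, since $\gamma$ is not the canonical metric $\Hess\log\varphi$.
\end{xrem}

\section{Tube domains in Banach spaces}\label{ban}

We shall use the following theorem of Roelands and Tiersma \cite[Theorem 1.1]{rt}: {\it the open cone of a complete order unit space is a JB-cone if and only if it admits an order anti-automorphism which is homogeneous of degree $-1$.}

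\begin{theorem}\label{correct}
For a normal proper open cone $\Omega$ in a real Banach space $V$, the following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain.
\item $\Omega$ is linearly homogeneous and Finsler symmetric, and one of its symmetries normalises $G(\Omega)$.
\item There are a transitive subgroup $H\subset G(\Omega)$ and an involution $s:\Omega\to\Omega$ with $sHs\subset G(\Omega)$, such that $s$ has a fixed point $e$ at which it is differentiable with derivative $-I$.
\item $\Omega$ is a JB-cone.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (iv) is the theorem of \cite{bku,ku}.

(iv) $\Rightarrow$ (ii). A JB-cone is homogeneous, and is Finsler symmetric for the order-unit norms, with $x\mapsto x^{-1}$ as the symmetry at the identity. See \cite[22.37]{up} and \cite{chu}; this direction is not affected by the preceding remark.

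A unital order automorphism is a Jordan automorphism \cite{wy}. So every $g\in G(\Omega)$ has the form $U_a\circ\sigma$, where $U_a$ is the quadratic representation of some $a\in\Omega$ and $\sigma$ is a Jordan automorphism. Then $(g(x^{-1}))^{-1}=U_{a^{-1}}\sigma(x)$ is linear in $x$.

(ii) $\Rightarrow$ (iii). Take $H=G(\Omega)$.

(iii) $\Rightarrow$ (iv). Let $x=he$ with $h\in H$, and put $h'=shs\in G(\Omega)$. Then $s=h'\circ s\circ h^{-1}$. So $s$ is differentiable at $x$, and
$$s'(x)=-h'h^{-1},\qquad s'(x)x=-h'e=-s(x).$$
The first formula shows that $s'(x)$ maps $\overline\Omega$ into $-\overline\Omega$. If $x\le y$, every positive functional applied to $s$ is therefore non-increasing along the segment from $x$ to $y$, and so $s(y)\le s(x)$. Being an involution, $s$ is an order anti-automorphism.

The second formula shows that $\lambda s(\lambda x)$ is independent of $\lambda>0$. By normality, $V$ is a complete order unit space, and the theorem of Roelands and Tiersma applies.
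\end{proof}

Let $\mathfrak g(\Omega)$ be the Lie algebra of all $X\in L(V)$ such that $\exp tX\in G(\Omega)$ for every real $t$. A second step in \cite{chu} infers $\mathfrak g(\Omega)e=V$ from linear homogeneity. We show that this fails too, even for a flat Finsler symmetric cone. By Step 1 of Section \ref{class}, a flat homogeneous Finsler symmetric cone of finite dimension has no roots and is an orthant, so the phenomenon is purely infinite dimensional.

The idea of absorbing a countable perturbation into an uncountable sum is familiar from non-separable transitive $L^p$-spaces (see \cite{rol}). The logarithmic chart below is an instance of Birch's theorem \cite{birch}.

\begin{theorem}\label{flat}
There is a normal linearly homogeneous Finsler symmetric cone $\Omega$ in a Banach space $V$ which is isometric to a Banach space and satisfies $\mathfrak g(\Omega)e\ne V$ for all $e\in\Omega$. Its tube domain is not symmetric.
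\end{theorem}

\begin{proof}
Let
$$P=\{p\in(0,1)^4:p_1+p_3=p_2+p_4=1\},\qquad I=P\times\R,$$
and let $p^i\in P$ be the first coordinate of $i\in I$. Let $\mathcal A$ be the Banach algebra of real functions $\xi$ on the discrete set $I\times\{1,2,3,4\}$ which have a limit $\lambda(\xi)$ at infinity. With $\omega=(1,-1,1,-1)$, put
$$V=\Bigl\{\xi\in\mathcal A:\sum_j\omega_jp^i_j\xi_{ij}=0\text{ for all }i\Bigr\},\qquad \Omega=\{\xi\in V:\inf\xi>0\}.$$
Then $1\in\Omega$, and the order-unit norm of $1$ is the supremum norm. So $\Omega$ is normal.

\smallskip
{\it Homogeneity.} Let $a\in\Omega$. Define $q^i\in P$ by
$$q^i_j=\frac{p^i_ja_{ij}}{p^i_1a_{i1}+p^i_3a_{i3}}.$$
We have $a_{ij}=\lambda(a)$, and hence $q^i=p^i$, for all but countably many $i$. Each point of $P$ therefore occurs continuum many times in both families $(p^i)$ and $(q^i)$. So there is a permutation $\sigma$ of $I$ with $p^{\sigma(i)}=q^i$. The formula $(g\xi)_{\sigma(i)j}=\xi_{ij}/a_{ij}$ defines an element $g\in G(\Omega)$ with $ga=1$.

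\smallskip
{\it Automorphisms.} Let $V_i$ consist of the elements of $V$ supported on the block $\{i\}\times\{1,2,3,4\}$. Its positive cone is a cone over a quadrilateral, whose four facets are defined by the evaluations $\delta_{ij}$. It contains the indicator $1_i$ of the block. The spaces $V_i$ and the element $1$ span a dense subspace of $V$.

A pure state of $V$ extends to a pure state of $\mathcal A$, so it is $\lambda$ or some $\delta_{ij}$. All of these are pure. Indeed, a positive functional below $\lambda$ vanishes on every $V_i$. A positive functional below $\delta_{ij}$ vanishes on $1-1_i$ and on each $V_{i'}$ with $i'\neq i$, so it is determined by its restriction to $V_i$.

The linear relations among these functionals are generated by the relations $\sum_j\omega_jp_j^i\delta_{ij}=0$. The adjoint of $g\in G(\Omega)$ permutes their rays. It must therefore fix the ray of $\lambda$, permute the blocks, and respect the partition $\{1,3\},\{2,4\}$ of each block. Consequently
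\begin{equation}\label{wp}
g\xi=(m\xi)\circ\pi,
\end{equation}
where $m\in\mathcal A$ is positive and invertible, and $\pi$ is a permutation which maps blocks to blocks and carries $\omega$ to $\pm\omega$ on each of them.

\smallskip
{\it The symmetric structure.} Let $\mathcal N=\{(t_i\omega_j):t\in c_0(I)\}$. This is a complemented closed subspace of $\mathcal A$. Put $E=\mathcal A/\mathcal N$, and define
$$\Log:\Omega\to E,\qquad \Log\xi=\log\xi+\mathcal N.$$
Given $\zeta\in\mathcal A$, the function $\exp(\zeta_{ij}+t_i\omega_j)$ satisfies the equations of $V$ if and only if
$$t_i=\frac12\log\frac{p^i_2\exp\zeta_{i2}+p^i_4\exp\zeta_{i4}}{p^i_1\exp\zeta_{i1}+p^i_3\exp\zeta_{i3}}.$$
This family $t$ lies in $c_0(I)$. It depends analytically on $\zeta$, by the functional calculus in $\ell^\infty(I)$. Hence $\Log$ is a bianalytic bijection.

Let $\nu$ be the pull-back of the norm of $E$. It is a compatible tangent norm. By (\ref{wp}), $G(\Omega)$ acts on $E$ by affine isometries, so $\nu$ is invariant. The point reflections of $E$ are symmetries. They are the only ones, because every $\nu$-isometry is affine on $E$ by the Mazur--Ulam theorem.

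\smallskip
{\it The Lie algebra.} The pure states form a discrete set in the norm topology. So $\pi$ is trivial for every element of a norm continuous one-parameter subgroup of $G(\Omega)$. A multiplier $m$ which preserves $V$ is constant on each block. Hence $\mathfrak g(\Omega)1$ consists of functions which are constant on blocks, and it is a proper subspace of $V$. By homogeneity the same holds at every point.

In a JB-algebra the multiplication operators belong to $\mathfrak g(\Omega)$, and they map the identity onto the whole space. So $\Omega$ is not a JB-cone, and Theorem \ref{correct} completes the proof.
\end{proof}

In $\mathbb C^n$, every homogeneous bounded domain is biholomorphic to a Siegel domain \cite{vgp}, and is therefore contractible. The preceding method shows that not even this topological consequence survives in Banach spaces.

\begin{proposition}
There is a bounded domain in a complex Banach space which is homogeneous under its biholomorphic automorphisms and is not simply connected.
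\end{proposition}

\begin{proof}
Let $\mathbb D$ be the unit disc and $R=\{\rho<|z|<1\}$, where $0<\rho<1$. For $p\in R$ with $|p|\ge\sqrt\rho$, put $F_p(z)=(z-p)/(1-\bar pz)$. For the remaining $p\in R$, put $F_p(z)=F_{\rho/p}(\rho/z)$. Each $F_p$ embeds $R$ in $\mathbb D$ and sends $p$ to $0$. Its image contains a disc $\epsilon\mathbb D$, with $\epsilon>0$ independent of $p$.

Let $I=R\times\R$, let $p_i$ be the first coordinate of $i\in I$, and set
$$\mathcal D=\{z\in c_0(I,\mathbb C):z_i\in F_{p_i}(R)\text{ for all }i\}.$$
All but finitely many coordinates of any point lie in $\frac\epsilon2\mathbb D$, so $\mathcal D$ is open and connected. It is bounded. It has the annulus as a direct factor, so it is not simply connected.

Let $a\in\mathcal D$ and $q_i=F_{p_i}^{-1}(a_i)$. Then $q_i=p_i$ outside a countable set, so there is a permutation $\sigma$ with $p_{\sigma(i)}=q_i$. The maps $h_i=F_{q_i}\circ F_{p_i}^{-1}$ and their inverses send $\epsilon\mathbb D$ into $\mathbb D$. They are therefore uniformly Lipschitz on $\frac\epsilon2\mathbb D$. As $h_i(a_i)=0$ and $a_i\to0$, both families of maps preserve null families.

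Thus $h(z)_{\sigma(i)}=h_i(z_i)$ defines a bijection of $\mathcal D$ with $h(a)=0$. This map and its inverse are bounded and have holomorphic coordinates, so they are holomorphic.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{al} D. V. Alekseevskii, Conjugacy of polar factorizations of Lie groups, Math. USSR Sb. 13 (1971), 12--24.

\bibitem{birch} M. W. Birch, Maximum likelihood in three-way contingency tables, J. Roy. Statist. Soc. Ser. B 25 (1963), 220--233.

\bibitem{bku} R. Braun, W. Kaup and H. Upmeier, A holomorphic characterization of Jordan C*-algebras, Math. Z. 161 (1978), 277--290.

\bibitem{book} C-H. Chu, Jordan Structures in Geometry and Analysis, Cambridge Univ. Press, 2012.

\bibitem{chu} C-H. Chu, Siegel domains over Finsler symmetric cones, J. Reine Angew. Math. 778 (2021), 145--169; arXiv:2006.06499.

\bibitem{fk} J. Faraut and A. Kor\'anyi, Analysis on Symmetric Cones, Clarendon Press, Oxford, 1994.

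\bibitem{gw} C. S. Gordon and E. N. Wilson, Isometry groups of Riemannian solvmanifolds, Trans. Amer. Math. Soc. 307 (1988), 245--269.

\bibitem{hel} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.

\bibitem{ku} W. Kaup and H. Upmeier, Jordan algebras and symmetric Siegel domains in Banach spaces, Math. Z. 157 (1977), 179--200.

\bibitem{ko} M. Koecher, Positivit\"atsbereiche im $\R^n$, Amer. J. Math. 79 (1957), 575--596.

\bibitem{lrw} B. Lemmens, M. Roelands and M. Wortel, Infinite dimensional symmetric cones and gauge-reversing maps, arXiv:2504.12487.

\bibitem{rt} M. Roelands and S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv:2507.09526.

\bibitem{rol} S. Rolewicz, Metric Linear Spaces, 2nd ed., Reidel, 1985.

\bibitem{shima} H. Shima, A differential geometric characterization of homogeneous self-dual cones, Tsukuba J. Math. 6 (1982), 79--88.

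\bibitem{tsuji} T. Tsuji, A characterization of homogeneous self-dual cones, Tokyo J. Math. 5 (1982), 1--12.

\bibitem{up} H. Upmeier, Symmetric Banach Manifolds and Jordan C*-Algebras, North-Holland, 1985.

\bibitem{v60} E. B. Vinberg, Homogeneous cones, Soviet Math. Dokl. 1 (1960), 787--790.

\bibitem{v63} E. B. Vinberg, The theory of convex homogeneous cones, Trans. Moscow Math. Soc. 12 (1963), 340--403.

\bibitem{v65} E. B. Vinberg, The structure of the group of automorphisms of a homogeneous convex cone, Trans. Moscow Math. Soc. 13 (1965), 63--93.

\bibitem{vgp} E. B. Vinberg, S. G. Gindikin and I. I. Pyatetskii-Shapiro, Classification and canonical realization of complex bounded homogeneous domains, Trans. Moscow Math. Soc. 12 (1963), 404--437.

\bibitem{walsh} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, Geom. Topol. 22 (2018), 55--104.

\bibitem{wy} J. D. M. Wright and M. A. Youngson, On isometries of Jordan algebras, J. London Math. Soc. (2) 17 (1978), 339--344.

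\bibitem{yn} T. Yamasaki and T. Nomura, Realization of homogeneous cones through oriented graphs, Kyushu J. Math. 69 (2015), 11--48.

\end{thebibliography}

\end{document}
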